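\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sP}{\mathscr{P}}
\renewcommand{\leq}{\leqslant}
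\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Stochastic Tamed 3D Navier-Stokes Equations]
{Stochastic Tamed 3D Navier-Stokes Equations: A Short Proof of Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of R\"ockner and X.~Zhang that the stochastic tamed
3D Navier-Stokes equation has a unique strong solution, on $\mR^3$ and on the torus.
Their assumptions and their estimate are unchanged. A global one-sided Lipschitz
inequality in $L^2$ yields the uniqueness, the $H^1$ bound, and the convergence of the
Fourier truncations on the given probability space. The proof uses no compactness, no
martingale problem, no Minty argument and no existence theorem for stochastic partial
differential equations.
\end{abstract}

\thanks{{\it AMS Classification}: 60H15, 35Q30}

\maketitle
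\tableofcontents

\section{Introduction}

Whether the 3D Navier-Stokes equations keep smooth data smooth is a question about large
velocities. In \cite{RZ0}, R\"ockner and X.~Zhang modified the equations by a damping term
$-g_N(|\bu|^2)\bu$ that acts only where the velocity is large. For unit viscosity and
$N\in\mN=\{1,2,\dots\}$, the taming function $g_N$ is smooth, with
\begin{equation}\label{Con}
g_N(r)=0\ \ (r\leq N),\qquad g_N(r)=r-N\ \ (r\geq N+1),\qquad 0\leq g_N'\leq 2.
\end{equation}
In \cite{RZ} they considered the following stochastic version on $\mD=\mR^3$ or $\mT^3$:
\begin{equation}\label{Ns1}
\begin{split}
\dif\bu&=\Big[\Delta\bu-(\bu\cdot\nabla)\bu+\nabla p-g_N(|\bu|^2)\bu+\bff(t,x,\bu)\Big]\dif t\\
&\quad+\sum_{k=1}^\infty\Big[(\sigma_k(t,x)\cdot\nabla)\bu+\nabla\tilde p_k+\bh_k(t,x,\bu)\Big]\dif W^k_t,
\end{split}
\end{equation}
with $\operatorname{div}\bu=0$ and $\bu(0)=\bu_0$. Here $p$ and $\tilde p_k$ are unknown
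pressures, and $W=(W^k)_{k\in\mN}$ are independent Brownian motions on a stochastic basis
$(\Omega,\cF,P;(\cF_t)_{t\geq0})$ satisfying the usual conditions. The main result of that
paper, \cite[Theorem 3.13]{RZ}, says that each divergence free $\bu_0\in H^1$ gives rise to a
unique solution in $C([0,T];H^1)\cap L^2(0,T;H^2)$, whose second moment grows at most
linearly in $N$.

The original proof goes through a tightness criterion in $L^2_{loc}$, Skorohod's theorem, a
martingale problem, martingale representation and the Yamada-Watanabe theorem.
Brze\'zniak and Dhariwal \cite{BD} gave another proof for $\bh=0$. They truncate in Fourier
space, as we shall, and then also use tightness and the Yamada-Watanabe theorem.
R\"ockner and T.~Zhang \cite{RT} treated Dirichlet boundary conditions by Galerkin's
approximation and a local monotonicity argument. Agresti and Veraar \cite{AV} obtained
well-posedness on $\mR^3$ from their critical variational theory, which rests on stochastic
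maximal regularity and blow-up criteria. That theory needs the noise to be locally
Lipschitz with values in $H^1$. The hypotheses of \cite{RZ} do not provide this, since they
put no modulus of continuity on $\p_u\bh$. For recent $L^p$ results, see \cite{PK}.

A second line of work concerns the pure damping $-\beta|\bu|^2\bu$, that is, the critical
convective Brinkman-Forchheimer equations. Hajduk and Robinson \cite{HR} proved global
regularity on the torus when $\beta$ is not too small. Gautam and Mohan \cite{GM} and Kinra
and Mohan \cite{KM} used the fact that the drift is then globally monotone in $L^2$.
In \cite{KM}, $L^2$-valued stochastic solutions are constructed by the Minty-Browder method,
together with an It\^o formula that has to be proved for them. The $H^1$ regularity is a
further step, carried out on the torus under more conditions on the noise.

In the present paper, we prove the full theorem of \cite{RZ} from one inequality for the
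drift $A$ and one lemma on It\^o processes. The inequality is
\begin{equation}\label{Key}
\la A(\bu)-A(\bv),\bu-\bv\ra_{L^2}\leq-\tfrac34\|\nabla(\bu-\bv)\|^2_{L^2}+(N+1)\|\bu-\bv\|^2_{L^2}.
\end{equation}
Applied to two solutions, it gives uniqueness. Applied to a field and its translate, it
gives the $H^1$ bound. Applied to two Fourier truncations, it shows that the truncations
form a Cauchy sequence in probability. So the solution is a strong limit on the given
probability space, and there is no weak limit to identify. Only second moments are needed,
and $\mR^3$ and $\mT^3$ are treated together. Apart from the embeddings $H^1\subset L^4$ and
$H^2\subset L^\infty$, we use only basic It\^o calculus in a Hilbert space \cite{DZ}: It\^o's
formula, Burkholder's inequality, and Picard's iteration for Lipschitz coefficients.

The ingredients have known sources. Inequality \eqref{Key} is the monotonicity inequality
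of \cite{GM,KM}, adapted to $g_N$. Showing that truncations are bounded in a strong norm and
Cauchy in a weak one is a standard device; see \cite{FMRR} and, for Cauchy arguments giving
local solutions of stochastic fluid equations, \cite{GZ,GCL}. The use of translates is
Nirenberg's method of difference quotients. Lemma \ref{Ito} is a stochastic Gronwall
inequality in the manner of Lenglart \cite{Le}, and Lemma \ref{Cont} is an easy case of the
continuity theorem of Krylov and Rozovskii \cite{KR}. Our contribution is to combine these so
that the machinery described above becomes unnecessary. All of them are proved below in the
form in which they are used.

Section 2 contains the assumptions, the estimates on the coefficients and the lemma on It\^o
processes. Section 3 proves uniqueness and then existence, and ends with the main result,
Theorem \ref{main}. The results of \cite{RZ} on invariant measures are not discussed here.

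\section{Preliminaries}

\subsection{Notations and Assumptions}
For $j=0,1,2$, let $\|\bu\|_j:=\|(I-\Delta)^{j/2}\bu\|_{L^2}$ be the norm of $H^j$, with inner
product $\la\cdot,\cdot\ra_j$. The same notation is used for matrix valued and $l^2$-valued
fields. Thus $\|B\|_j^2=\sum_k\|B_k\|_j^2$ is the squared Hilbert-Schmidt norm of $B=(B_k)$.
For $\bv\in H^2$ and $\bu\in H^0$, we read $\la\bu,\bv\ra_1$ as $\la\bu,(I-\Delta)\bv\ra_0$.
Then, for $j=0,1$,
\[
\|\bv\|_{j+1}^2=\|\bv\|_j^2+\|\nabla\bv\|_j^2,\qquad
|\la\bu,\bv\ra_j|\leq\|\bu\|_0\|\bv\|_{j+1}.
\]

Let $\mH^j$ be the subspace of divergence free fields in $H^j(\mD;\mR^3)$, and let $\sP$ be
the Leray projection. Put $\Pi_n:=1_{[0,n^2]}(-\Delta)$ and $Q_n:=I-\Pi_n$. The Fourier
multipliers $\sP,\Pi_n,Q_n$ are commuting orthogonal projections in every $H^j$. By
Plancherel's theorem, $Q_n\to0$ strongly in every $H^j$, and
\begin{equation}\label{Four}
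\|\Pi_n\bu\|_2\leq(1+n^2)\|\bu\|_0,\qquad \|Q_n\bu\|_0\leq n^{-1}\|\bu\|_1.
\end{equation}

The coefficients are measurable and satisfy the hypotheses of \cite{RZ}. Namely, for each
$T>0$ there are $C_T>0$ and $H_{\bff},H_{\bh}\in L^1([0,T]\times\mD)$ such that, for all
$t\in[0,T]$, $x\in\mD$, $\bu\in\mR^3$ and $i=1,2,3$:
\begin{enumerate}
\item[{\bf (H1)}] $|\p_{x^i}\bff|^2+|\bff|^2\leq C_T|\bu|^2+H_{\bff}(t,x)$ and
$|\p_{u^i}\bff|\leq C_T$;
\item[{\bf (H2)}] $\|\p_{x^i}\sigma\|_{l^2}\leq C_T$ and
$\|\sigma\|_{l^2}^2=\sum_k|\sigma_k|^2\leq1/4$;
\item[{\bf (H3)}] $\|\p_{x^i}\bh\|_{l^2}^2+\|\bh\|_{l^2}^2\leq C_T|\bu|^2+H_{\bh}(t,x)$ and
$\|\p_{u^i}\bh\|_{l^2}\leq C_T$.
\end{enumerate}
We set $\kappa(t):=\|H_{\bff}(t)\|_{L^1(\mD)}+\|H_{\bh}(t)\|_{L^1(\mD)}$, so that
$\kappa\in L^1(0,T)$, and we ignore the null set of times where $\kappa=\infty$. Below, $C$ is
an absolute constant and $C_T$ depends only on $T,\bff,\sigma,\bh$. Both may change from line
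to line, and neither depends on $N$, $n$ or $\bu_0$.

For $\bu\in\mH^2$, define
\begin{align*}
G(\bu)&:=\sP\big[(\bu\cdot\nabla)\bu+g_N(|\bu|^2)\bu\big],& A(\bu)&:=\Delta\bu-G(\bu),\\
B_k(t,\bu)&:=\sP\big[(\sigma_k(t)\cdot\nabla)\bu+\bh_k(t,\bu)\big],& F(t,\bu)&:=A(\bu)+\sP\bff(t,\bu).
\end{align*}
We usually omit $t$ in $F$ and $B$. After projection, Eq.~\eqref{Ns1} becomes
\begin{equation}\label{NS}
\bu(t)=\bu_0+\int_0^tF(\bu(s))\,\dif s+\int_0^tB(\bu(s))\,\dif W_s .
\end{equation}

\subsection{Estimates on $A$ and $B$}

\begin{lemma}\label{LeA}
Let $\bu,\bv\in\mH^2$, $\bw:=\bu-\bv$ and $j\in\{0,1\}$. Then
\begin{align}
\|G(\bu)-G(\bv)\|_0&\leq C(1+\|\bu\|_1+\|\bv\|_1)(\|\bu\|_2+\|\bv\|_2)\|\bw\|_1,\label{A1}\\
\la A(\bu)-A(\bv),\bw\ra_0&\leq-\tfrac34\|\nabla\bw\|_0^2+(N+1)\|\bw\|_0^2,\label{A2}\\
\la A(\bu),\bu\ra_j&\leq-\tfrac34\|\nabla\bu\|_j^2+j(N+1)\|\nabla\bu\|_0^2.\label{A3}
\end{align}
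\end{lemma}

\begin{proof}
Put $\bz:=(\bu+\bv)/2$, $\alpha:=g_N(|\bu|^2)$ and $\beta:=g_N(|\bv|^2)$. Then
\[
G(\bu)-G(\bv)=\sP\big[(\bz\cdot\nabla)\bw+(\bw\cdot\nabla)\bz+(\alpha\bu-\beta\bv)\big].
\]
By \eqref{Con} and the mean value theorem,
$|\alpha\bu-\beta\bv|\leq6(|\bu|^2+|\bv|^2)|\bw|$. So \eqref{A1} follows from H\"older's
inequality and the embeddings $H^1\subset L^4$, $H^2\subset L^\infty$: the $L^2$ norms of
$|\bz||\nabla\bw|$, $|\nabla\bz||\bw|$ and $|\bu|^2|\bw|$ are at most
\[
\|\bz\|_{L^\infty}\|\nabla\bw\|_{L^2},\qquad \|\nabla\bz\|_{L^4}\|\bw\|_{L^4},\qquad
\|\bu\|_{L^\infty}\|\bu\|_{L^4}\|\bw\|_{L^4}.
\]

For \eqref{A2}, we integrate by parts. Since $\bz$ and $\bw$ are divergence free,
$\la(\bz\cdot\nabla)\bw,\bw\ra_0=0$ and
\[
-\la(\bw\cdot\nabla)\bz,\bw\ra_0=\la(\bw\cdot\nabla)\bw,\bz\ra_0
\leq\tfrac14\|\nabla\bw\|_0^2+\int_\mD|\bz|^2|\bw|^2\dif x.
\]
The taming term cancels the last integral. Indeed, $g_N$ is nondecreasing,
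$g_N(r)\geq r-N-1$, and $(|\bu|^2+|\bv|^2)/2\geq|\bz|^2$, so that pointwise
\[
(\alpha\bu-\beta\bv)\cdot\bw=\frac{\alpha+\beta}2|\bw|^2+\frac{\alpha-\beta}2\big(|\bu|^2-|\bv|^2\big)
\geq(|\bz|^2-N-1)|\bw|^2.
\]
Together with $\la\Delta\bw,\bw\ra_0=-\|\nabla\bw\|_0^2$, this proves \eqref{A2}.

For $j=0$, \eqref{A3} holds because $\la(\bu\cdot\nabla)\bu,\bu\ra_0=0$ and $g_N\geq0$. For
$j=1$, let $e_i$ be a coordinate vector and
$\delta_\epsilon\bu:=(\bu(\cdot+\epsilon e_i)-\bu)/\epsilon$. As $A$ commutes with
translations, \eqref{A2} for the pair $\bu(\cdot+\epsilon e_i)$, $\bu$ gives
\[
-\la A(\bu),\delta_{-\epsilon}\delta_\epsilon\bu\ra_0=\la\delta_\epsilon A(\bu),\delta_\epsilon\bu\ra_0
\leq-\tfrac34\|\nabla\delta_\epsilon\bu\|_0^2+(N+1)\|\delta_\epsilon\bu\|_0^2.
\]
As $\epsilon\to0$, we have $\delta_\epsilon\bu\to\p_i\bu$ in $H^1$ and
$\delta_{-\epsilon}\delta_\epsilon\bu\to\p_i^2\bu$ in $H^0$. Summing the limits over $i$ and
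adding the case $j=0$, we obtain \eqref{A3}.
\end{proof}

\begin{lemma}\label{LeB}
Let $t\in[0,T]$, $\bu,\bv\in\mH^2$, $\bw:=\bu-\bv$ and $j\in\{0,1\}$. Then
\begin{gather}
\|B(\bu)-B(\bv)\|_0^2\leq\tfrac13\|\nabla\bw\|_0^2+C_T\|\bw\|_0^2,\label{B1}\\
\|B(\bu)\|_j^2\leq\tfrac13\|\nabla\bu\|_j^2+C_T(\|\bu\|_j^2+\kappa),\label{B2}\\
2\la F(\bu)-F(\bv),\bw\ra_0+3\|B(\bu)-B(\bv)\|_0^2+\tfrac12\|\bw\|_1^2\leq C_TN\|\bw\|_0^2,\label{Mon}\\
2\la F(\bu),\bu\ra_j+2\|B(\bu)\|_j^2+\tfrac12\|\bu\|_{j+1}^2\leq C_T(N^j\|\bu\|_j^2+\kappa).\label{Coe}
\end{gather}
\end{lemma}

\begin{proof}
By {\bf (H1)} and {\bf (H3)}, the maps $\bu\mapsto\bff(\bu)$ and $\bu\mapsto\bh(\bu)$ are
$C_T$-Lipschitz for $\|\cdot\|_0$, and
$\|\bff(\bu)\|_0^2+\|\bh(\bu)\|_0^2\leq C_T(\|\bu\|_0^2+\kappa)$. By {\bf (H2)},
$\|(\sigma\cdot\nabla)\bw\|_0\leq\frac12\|\nabla\bw\|_0$ for every $\bw\in H^1$. Moreover,
\[
\p_i\big[(\sigma\cdot\nabla)\bu+\bh(\bu)\big]=(\sigma\cdot\nabla)\p_i\bu+\mathbf r_i,\qquad
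\|\mathbf r_i\|_0^2\leq C_T(\|\bu\|_1^2+\kappa),
\]
because the chain rule gives
$\mathbf r_i=(\p_i\sigma\cdot\nabla)\bu+(\p_{x^i}\bh)(\bu)+\sum_l(\p_{u^l}\bh)(\bu)\,\p_iu^l$.
(If $\bh$ is not $C^1$, mollify it in $(x,\bu)$ first; the bound passes to the limit.)
Now $(a+b)^2\leq\frac43a^2+4b^2$ gives \eqref{B1} and \eqref{B2}.

Inequality \eqref{Mon} follows from \eqref{A2}, \eqref{B1} and the Lipschitz property of
$\bff$, since the coefficients of $\|\nabla\bw\|_0^2$ add up to $-\frac32+1+\frac12=0$.
Inequality \eqref{Coe} follows from \eqref{A3}, \eqref{B2} and
\[
2\la\sP\bff(\bu),\bu\ra_j\leq\tfrac13\|\bu\|_{j+1}^2+3\|\bff(\bu)\|_0^2,
\]
since the coefficients of $\|\nabla\bu\|_j^2$ add up to $-\frac32+\frac23+\frac12+\frac13=0$.
\end{proof}

For a path $\bu$ on $[0,T]$, we write
\[
Z(\bu):=1+\sup_{t\leq T}\|\bu(t)\|_1^2+\int_0^T\|\bu(t)\|_2^2\,\dif t.
\]
From \eqref{A1} with $\bv=0$, {\bf (H1)} and \eqref{B2}, we get
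\begin{equation}\label{Gro}
\int_0^T\|F(\bu)\|_0^2\,\dif t\leq C_TZ(\bu)^3,\qquad
\int_0^T\|B(\bu)\|_1^2\,\dif t\leq C_TZ(\bu).
\end{equation}

\subsection{Convergence Criterion}
Every probabilistic estimate in Section 3 is an instance of the next lemma.

\begin{lemma}\label{Ito}
Let $\tau\leq T$ be a stopping time, and let $X_t=x+\int_0^ta\,\dif s+\int_0^tb\,\dif W_s$,
$t\leq\tau$, be an It\^o process in a separable Hilbert space $\mK$, with $x\in\mK$. Let
$\lambda\geq0$, and let $D,R\geq0$ be progressively measurable with integrable paths. Suppose
that, almost everywhere on $[0,\tau]$,
\begin{equation}\label{Hyp}
2\la X,a\ra+2\|b\|^2+D\leq\lambda\|X\|^2+R.
\end{equation}
Then $Y:=\sup_{t\leq\tau}\|X_t\|^2+\int_0^\tau D\,\dif t$ satisfies, for all $\epsilon,\delta>0$,
\begin{align}
\mE Y&\leq Ce^{\lambda T}\Big(\|x\|^2+\mE\int_0^\tau R\,\dif t\Big),\label{I1}\\
P(Y>\epsilon)&\leq Ce^{\lambda T}\,\frac{\|x\|^2+\delta}{\epsilon}
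+P\Big(\int_0^\tau R\,\dif t\geq\delta\Big).\label{I2}
\end{align}
In particular, for a family of such processes with the same $\lambda$ and $T$, if $x\to0$ and
$\int_0^\tau R\,\dif t\to0$ in probability, then $Y\to0$ in probability.
\end{lemma}

\begin{proof}
To prove \eqref{I1}, we may take $\lambda=0$, after replacing $X_t$ by $e^{-\lambda t/2}X_t$
and $D_t$ by $e^{-\lambda t}D_t$. By localization and monotone convergence, we may also assume
that $\sup_{t\leq\tau}\|X_t\|$ and $\int_0^\tau\|b\|^2\dif t$ are bounded. It\^o's formula and
\eqref{Hyp} give
\[
\|X_t\|^2+\int_0^t(D+\|b\|^2)\,\dif s\leq\|x\|^2+\int_0^tR\,\dif s+M_t,\qquad
M_t:=2\int_0^t\la X,b\,\dif W_s\ra.
\]
Let $K:=\|x\|^2+\mE\int_0^\tau R\,\dif t$. Taking expectations at $t=\tau$, we find
$\mE\int_0^\tau(D+\|b\|^2)\dif t\leq K$. Hence, by Burkholder's and Young's inequalities,
\[
\mE\sup_{t\leq\tau}|M_t|\leq C\,\mE\Big[\sup_{t\leq\tau}\|X_t\|\Big(\int_0^\tau\|b\|^2\dif t\Big)^{1/2}\Big]
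\leq\tfrac12\mE\sup_{t\leq\tau}\|X_t\|^2+CK.
\]
Thus $\mE\sup_{t\leq\tau}\|X_t\|^2\leq CK$, and \eqref{I1} is proved. For \eqref{I2}, replace
$\tau$ by $\tau\wedge\inf\{t:\int_0^tR\,\dif s\geq\delta\}$ in \eqref{I1} and use Markov's
inequality.
\end{proof}

\section{Existence and Uniqueness of Strong Solutions}

Throughout this section, {\bf (H1)}-{\bf (H3)} are in force and $T>0$ is arbitrary.

\subsection{Strong Solutions and Pathwise Uniqueness}

\begin{definition}
A solution of Eq.~\eqref{NS} with initial value $\bu_0\in\mH^1$ is an $(\cF_t)$-adapted
process $\bu$ such that, almost surely, $\bu\in C([0,T];\mH^1)\cap L^2(0,T;\mH^2)$ for every
$T$, and \eqref{NS} holds in $\mH^0$ for all $t\geq0$. It is called strong if it is adapted to
the completed filtration of $W$.
\end{definition}

The integrals in \eqref{NS} exist in $\mH^0$ by \eqref{Gro}.

\begin{theorem}\label{Uni}
Any two solutions $\bu,\bv$, with initial values $\bu_0,\bv_0$, satisfy
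\[
\mE\sup_{t\leq T}\|\bu(t)-\bv(t)\|_0^2\leq Ce^{C_TN}\|\bu_0-\bv_0\|_0^2.
\]
In particular, pathwise uniqueness holds.
\end{theorem}

\begin{proof}
By \eqref{Mon}, we may apply \eqref{I1} to $X=\bu-\bv$ in $\mH^0$, with $\lambda=C_TN$ and
$D=R=0$.
\end{proof}

\subsection{Existence of Strong Solutions}
Fix $\bu_0\in\mH^1$. In the Hilbert space $\Pi_n\mH^0$, on which the three norms $\|\cdot\|_j$
are equivalent, consider the equation
\begin{equation}\label{Gal}
\dif\bu_n=\Pi_nF(\bu_n)\,\dif t+\Pi_nB(\bu_n)\,\dif W_t,\qquad\bu_n(0)=\Pi_n\bu_0.
\end{equation}

\begin{lemma}\label{Bound}
Eq.~\eqref{Gal} has a global solution adapted to the completed filtration of $W$, and
\begin{equation}\label{Es1}
\mE Z(\bu_n)\leq C_T(1+\|\bu_0\|_1^2)N.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Four}, \eqref{A1}, \eqref{B1} and {\bf (H1)}, the coefficients of \eqref{Gal} are
Lipschitz on balls, uniformly in $t\leq T$. Their values at $0$ are square integrable in $t$.
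So Picard's iteration, with the coefficients cut off outside a ball, gives a unique solution
up to $\tau_r:=\inf\{t:\|\bu_n(t)\|_1\geq r\}$, for every $r$. This solution is adapted to the
completed filtration of $W$.

Since $\la\Pi_nF(\bu_n),\bu_n\ra_j=\la F(\bu_n),\bu_n\ra_j$ and $\Pi_n$ is a contraction,
\eqref{Coe} also holds for the coefficients of \eqref{Gal}. We apply \eqref{I1} twice, with
$\tau=T\wedge\tau_r$ and $D=\frac12\|\bu_n\|_{j+1}^2$. First take $j=0$, $\mK=\mH^0$,
$\lambda=C_T$ and $R=C_T\kappa$. This gives
\[
\mE\int_0^\tau\|\bu_n\|_1^2\,\dif t\leq C_T(1+\|\bu_0\|_0^2).
\]
Next take $j=1$, $\mK=\mH^1$, $\lambda=0$ and $R=C_T(N\|\bu_n\|_1^2+\kappa)$. By the previous
bound,
\[
\mE\Big(\sup_{t\leq\tau}\|\bu_n(t)\|_1^2+\int_0^\tau\|\bu_n\|_2^2\,\dif t\Big)\leq C_T(1+\|\bu_0\|_1^2)N.
\]
In particular, $r^2P(\tau_r\leq T)$ is bounded in $r$. Hence $\tau_r\uparrow\infty$ almost
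surely, and \eqref{Es1} follows by monotone convergence.
\end{proof}

\begin{lemma}\label{Cauchy}
The sequence $(\bu_n)$ is Cauchy in probability in $C([0,T];\mH^0)\cap L^2(0,T;\mH^1)$.
\end{lemma}

\begin{proof}
For $n\geq m$, the drift and the diffusion of $X:=\bu_n-\bu_m$ are
\[
a=\Pi_n\big[F(\bu_n)-F(\bu_m)+Q_mF(\bu_m)\big],\qquad
b=\Pi_n\big[B(\bu_n)-B(\bu_m)+Q_mB(\bu_m)\big].
\]
Using $\Pi_nX=X$, \eqref{Four} and $2(y+z)^2\leq3y^2+6z^2$, we have
\begin{align*}
2\la X,a\ra_0&\leq2\la F(\bu_n)-F(\bu_m),X\ra_0+2m^{-1}\|F(\bu_m)\|_0\|X\|_1,\\
2\|b\|_0^2&\leq3\|B(\bu_n)-B(\bu_m)\|_0^2+6m^{-2}\|B(\bu_m)\|_1^2.
\end{align*}
By \eqref{Mon}, condition \eqref{Hyp} therefore holds in $\mH^0$ with $\lambda=C_TN$,
$D=\frac12\|X\|_1^2$ and
\[
R=2m^{-1}\|F(\bu_m)\|_0\|X\|_1+6m^{-2}\|B(\bu_m)\|_1^2.
\]
By \eqref{Gro} and the Cauchy-Schwarz inequality,
\[
\int_0^TR\,\dif t\leq C_T\,m^{-1}\big(Z(\bu_n)+Z(\bu_m)\big)^2.
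\]
By \eqref{Es1}, this tends to $0$ in probability as $m\to\infty$, uniformly in $n\geq m$.
Also $\|X_0\|_0\leq\|Q_m\bu_0\|_0\to0$. Lemma \ref{Ito} concludes the proof.
\end{proof}

Let $\bu$ be the limit. As $T$ is arbitrary, $\bu$ is a continuous $\mH^0$-valued process on
$\mR_+$, adapted to the completed filtration of $W$. Along a subsequence, $\bu_n\to\bu$ in
$C([0,T];\mH^0)$ almost surely. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$, extended by
$+\infty$, are lower semicontinuous on $\mH^0$. So Fatou's lemma and \eqref{Es1} give
\begin{equation}\label{Es2}
\mE Z(\bu)\leq C_T(1+\|\bu_0\|_1^2)N.
\end{equation}

\begin{lemma}\label{Limit}
The process $\bu$ satisfies \eqref{NS} in $\mH^0$.
\end{lemma}

\begin{proof}
Fix $k\in\mN$. Since $\Pi_k\Delta$ is bounded on $\mH^0$, it follows from \eqref{A1},
\eqref{B1} and {\bf (H1)} that
\begin{multline*}
\int_0^T\|\Pi_k[F(\bu_n)-F(\bu)]\|_0\,\dif t+\Big(\int_0^T\|B(\bu_n)-B(\bu)\|_0^2\,\dif t\Big)^{1/2}\\
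\leq C_Tk^2\big(Z(\bu_n)+Z(\bu)\big)\Big(\int_0^T\|\bu_n-\bu\|_1^2\,\dif t\Big)^{1/2}.
\end{multline*}
The right hand side tends to $0$ in probability, by \eqref{Es1}, \eqref{Es2} and Lemma
\ref{Cauchy}. Apply $\Pi_k$ to the integral form of \eqref{Gal}, and note that
$\Pi_k\Pi_n=\Pi_k$ for $n\geq k$. As $n\to\infty$, every term converges in probability,
uniformly on $[0,T]$. Hence the two sides of \eqref{NS}, which are well defined in $\mH^0$ by
\eqref{Gro} and \eqref{Es2}, have the same image under $\Pi_k$. Now let $k\to\infty$.
\end{proof}

\begin{lemma}\label{Cont}
Almost surely, $\bu\in C([0,T];\mH^1)$.
\end{lemma}

\begin{proof}
For $n\geq m$, Lemma \ref{Limit} shows that $X:=(\Pi_n-\Pi_m)\bu$ is an It\^o process in
$\mH^1$, with $a=(\Pi_n-\Pi_m)F(\bu)$ and $b=(\Pi_n-\Pi_m)B(\bu)$. It satisfies \eqref{Hyp} with
$\lambda=0$, $D=0$ and
\[
R=2\|F(\bu)\|_0\|Q_m\bu\|_2+2\|Q_mB(\bu)\|_1^2.
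\]
By \eqref{Gro}, \eqref{Es2} and dominated convergence, $\int_0^TR\,\dif t\to0$ almost surely as
$m\to\infty$. Also $\|X_0\|_1\leq\|Q_m\bu_0\|_1\to0$. By Lemma \ref{Ito}, the sequence
$(\Pi_n\bu)$ is Cauchy in probability in $C([0,T];\mH^1)$, and its limit can only be $\bu$.
\end{proof}

Theorem \ref{Uni}, estimate \eqref{Es2} and Lemmas \ref{Limit} and \ref{Cont} together prove
the theorem of R\"ockner and Zhang.

\begin{theorem}\label{main}
Let $\mD=\mR^3$ or $\mT^3$, and assume {\bf (H1)}-{\bf (H3)}. For each $\bu_0\in\mH^1$,
Eq.~\eqref{NS} has exactly one solution $\bu$, and this solution is strong. Moreover:
\begin{enumerate}
\item[($1^o$)] for every $T>0$, $\bu$ belongs to
$L^2(\Omega;C([0,T];\mH^1))\cap L^2(\Omega;L^2(0,T;\mH^2))$, and
\[
\mE\Big(\sup_{t\leq T}\|\bu(t)\|_1^2\Big)+\int_0^T\mE\|\bu(t)\|_2^2\,\dif t\leq C_T(1+\|\bu_0\|_1^2)N,
\]
where $C_T$ is independent of $N$ and $\bu_0$;
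\item[($2^o$)] almost surely, for all $t\geq0$, the following identity holds in $\mH^0$:
\[
\bu(t)=\bu_0+\int_0^t\big[A(\bu(s))+\sP\bff(s,\bu(s))\big]\dif s
+\sum_{k=1}^\infty\int_0^tB_k(s,\bu(s))\,\dif W^k_s.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The bound on $\p_{x^i}\bff$ in {\bf (H1)} was never used. The proof also applies to an
$\cF_0$-measurable $\bu_0\in L^2(\Omega;\mH^1)$, with $\mE\|x\|^2$ in place of $\|x\|^2$ in
Lemma \ref{Ito}; the solution is then adapted to the filtration of $(\bu_0,W)$. An arbitrary
initial law on $\mH^1$ is reached by patching together the solutions that start from
$\bu_01_{\{\|\bu_0\|_1\leq k\}}$, $k\in\mN$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AV} A. Agresti and M. Veraar: The critical variational setting for stochastic
evolution equations. Probab. Theory Related Fields 188 (2024), 957--1015.

\bibitem{BD} Z. Brze\'zniak and G. Dhariwal: Stochastic tamed Navier-Stokes equations on
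$\mR^3$: the existence and the uniqueness of solutions and the existence of an invariant
measure. J. Math. Fluid Mech. 22 (2020), Paper No. 23.

\bibitem{DZ} G. Da Prato and J. Zabczyk: Stochastic Equations in Infinite Dimensions.
Second edition, Cambridge University Press, 2014.

\bibitem{FMRR} C. L. Fefferman, D. S. McCormick, J. C. Robinson and J. L. Rodrigo: Higher
order commutator estimates and local existence for the non-resistive MHD equations and related
models. J. Funct. Anal. 267 (2014), 1035--1056.

\bibitem{GM} S. Gautam and M. T. Mohan: On the convective Brinkman-Forchheimer equations.
arXiv:2412.20940.

\bibitem{GZ} N. Glatt-Holtz and M. Ziane: Strong pathwise solutions of the stochastic
Navier-Stokes system. Adv. Differential Equations 14 (2009), 567--600.

\bibitem{GCL} D. Goodair, D. Crisan and O. Lang: Existence and uniqueness of maximal solutions
to SPDEs with applications to viscous fluid equations. arXiv:2209.09137.

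\bibitem{HR} K. W. Hajduk and J. C. Robinson: Energy equality for the 3D critical convective
Brinkman-Forchheimer equations. J. Differential Equations 263 (2017), 7141--7161.

\bibitem{KM} K. Kinra and M. T. Mohan: Stochastic convective Brinkman-Forchheimer equations on
general unbounded domains. arXiv:2007.09376.

\bibitem{KR} N. V. Krylov and B. L. Rozovskii: Stochastic evolution equations. J. Soviet Math.
16 (1981), 1233--1277.

\bibitem{Le} E. Lenglart: Relation de domination entre deux processus. Ann. Inst. H.
Poincar\'e Sect. B 13 (1977), 171--179.

\bibitem{PK} B. Podder and S. Kumar: Stochastic tamed Navier-Stokes equations with Wiener and
jump noise on $\mR^3$. II. Global $L^p$ well-posedness. arXiv:2609.29411.

\bibitem{RT} M. R\"ockner and T. Zhang: Stochastic 3D tamed Navier-Stokes equations:
existence, uniqueness and small time large deviation principles. J. Differential Equations 252
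(2012), 716--744.

\bibitem{RZ0} M. R\"ockner and X. Zhang: Tamed 3D Navier-Stokes equation: existence,
uniqueness and regularity. Infin. Dimens. Anal. Quantum Probab. Relat. Top. 12 (2009),
525--549.

\bibitem{RZ} M. R\"ockner and X. Zhang: Stochastic tamed 3D Navier-Stokes equations:
existence, uniqueness and ergodicity. Probab. Theory Related Fields 145 (2009), 211--267.

\end{thebibliography}

\end{document}
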